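\documentclass[11pt]{article}

\usepackage{a4wide,amsmath,amssymb,amsthm}

\def\rc{{\mathbb R}}
\def\zc{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\W{{\mathbf W}}
\def\E{{\mathcal E}}
\def\D{{\mathcal D}}
\def\C{{\mathcal C}}
\def\A{{\mathcal A}}
\def\de{\delta}
\def\ep{\epsilon}
\def\zv{\bfseries\itshape}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}

\begin{document}

\begin{center}
{\Large\scshape Quantization of the odd symplectic category without transversality}
\vskip 7mm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\v Severa's quantization functor turns transversal compositions of Lagrangian relations between odd symplectic supermanifolds into compositions of distributional kernels. For relations proper over their targets, we extend it to all compositions. The extension is a differential graded category acting on smooth semidensities, and we compute its homology. It gives a true functor to the homotopy category of complexes, in which clean compositions are weighted by an Euler class.

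A strict functor to complexes exists whenever the composites have at most the expected dimension, however singular they are. This bound is optimal: one extra dimension can produce a framing anomaly, so the whole category has no strict quantization. For holomorphic relations and compact K\"ahler bodies no bound is needed.

{\em MSC2020:} 58A50, 53D12, 58A25, 18G35

{\em Keywords:} odd symplectic category, Batalin--Vilkovisky operator, excess intersection, anomaly
\end{abstract}

\section{Introduction}

Semidensities on an odd symplectic supermanifold form a $\zc_2$-graded complex, whose differential is the BV operator $\Delta$ of H.~Khudaverdian \cite{Kh}. P.~\v Severa \cite{Se1} proved that this complex is functorial. A Lagrangian relation $L$ gives a closed kernel $\de_L$, and a transversal composition of relations gives the composition of the kernels. His noncommutative differential forms come from applying this result to groupoids. Neither relations nor kernels can always be composed, so his functor goes between partial categories. Composition is still partial in the recent complete formulation \cite{Se2}, and in the linear theory of B.~Jur\v co, J.~Pulmann and M.~Zika \cite{JPZ}.

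One would like a true functor to complexes, defined on a category in which all relations can be composed. We determine how much of this is possible. The answer depends on the {\em excess} of a composite, which is the amount by which its dimension exceeds the expected one:

\begin{center}
\begin{tabular}{r|l}
arbitrary composites & a dg category acting strictly; a functor up to homotopy\\
excess at most $0$ & a strict functor\\
excess $1$ & in general no strict functor\\
K\"ahler case, any excess & a strict functor
\end{tabular}
\end{center}

On cohomology our functor reduces to the classical calculus of correspondences, so the issue is the chain level. There we use operators with shrinking supports. This idea is due to T.~Johnson-Freyd \cite{JF}, who applied it to the diagonals in the powers of a compact manifold. He showed that forms on a circle carry such a quasilocal homotopy Frobenius structure at tree level, but not at graph level. Our negative result makes no locality assumption.

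\section{Strings of Lagrangian relations}

All supermanifolds are real, smooth, second countable and of pure dimension. An odd symplectic manifold $Y_i$ has body $M_i$ and dimension $n_i|n_i$. We write $\E(Y)\subset\D(Y)$ for the complexes of smooth and of generalized semidensities. Every $Y$ is symplectomorphic to $\Pi T^*M$ \cite{Sch}, and then these complexes become the de Rham complexes of forms and of currents on $M$ \cite{Kh}. In particular they have the same cohomology. We use the parity of forms, which differs from the convention of \cite{Se2} by the shift $\Pi^n$.

A {\em relation} $L:Y_0\to Y_1$ is a Lagrangian immersion $L\to Y_1\times\bar Y_0$, with body $N$, together with an orientation of the map $N\to M_1$, taken up to isomorphism. We require $N\to M_1$ to be proper. This is automatic for compact bodies, and it cannot simply be dropped: on $\rc$ the current $\de(x)dx$ is exact but has integral $1$. The {\em degree} of $L$ is $r(L)=n_1-\dim N$; there is an empty relation in each degree. We call $L$ {\em submersive} if $N\to M_1$ is a submersion.

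Relations $L_1:Y_0\to Y_1$ and $L_2:Y_1\to Y_2$ are {\em transversal} if their projections to $Y_1$ are. Then $L_2\circ L_1=L_2\times_{Y_1}L_1$ is a relation of degree $r(L_1)+r(L_2)$. \v Severa's theorem \cite{Se1}, in the form \cite[Theorem 3.1]{Se2}, provides chain maps $\de_L:\E(Y_0)\to\D(Y_1)$ of parity $r(L)$. The diagonal gives the identity, products give tensor products, and
\begin{equation}\label{sev}
\de_{L_2\circ L_1}=\de_{L_2}\de_{L_1}\qquad\text{for transversal }L_1,L_2,
\end{equation}
where the kernels are composed as distributions. If $L$ is submersive then $\de_L$ is made of differential operators and fibre integrals, so it maps $\E(Y_0)$ continuously to $\E(Y_1)$.

To obtain a true category we use the construction of Wehrheim and Woodward \cite{WW,We}.

\begin{df}
The objects of {\zv the category $\W$} are odd symplectic manifolds. Its morphisms are strings $Y_0\xrightarrow{L_1}\cdots\xrightarrow{L_k}Y_k$ of relations, modulo replacing a transversal adjacent pair by its composite. Composition is concatenation.
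\end{df}

Call a string {\em regular} if $L_k\times\dots\times L_1$ is transversal to the product of the diagonals of $Y_1,\dots,Y_{k-1}$. Composing a transversal pair changes neither regularity nor the oriented fibre product of a regular string. Hence distinct relations remain distinct in $\W$, and an equality $L_2L_1=L$ in $\W$ means that the pair is transversal with composite $L$.

We orient $L\times1$ and $1\times L$ so that their operators are $\de_L\otimes1$ and $1\otimes\de_L$, and we put $w\times w'=(w\times1)(1\times w')$. The other order of the factors changes the orientation by $(-1)^{r(w)r(w')}$, where the degree $r(w)$ of a string is $\sum r(L_i)$. The morphisms of even degree therefore form a symmetric monoidal category.

The {\em support} $|w|\subset M_k\times M_0$ of a morphism $w$ is the set-theoretic composite of the images of the bodies $N_i$. It is closed, and proper over $M_k$. The {\em excess} of $w$ is
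$$e(w)=\dim|w|-\bigl(n_k-r(w)\bigr),$$
where $\dim$ is the covering dimension and $\dim\emptyset=-\infty$. A relation has $e(L)\le0$, since $|L|$ is a countable union of compact discs of dimension $\dim N$.

Below, $H_Z$ is cohomology with supports in $Z$ and $o$ is the orientation local system of $M_0$.

\begin{thm}\label{main}
To every morphism $w:Y_0\to Y_1$ of $\W$ there is naturally associated a chain complex $R_w=\bigoplus_{m\ge0}R_{w,m}$ with an augmentation $\ep:R_w\to\rc$. It is built from families of operators whose kernels concentrate on $|w|$, and $R_{w,m}$ has parity $r(w)+m$. These complexes have the following properties.
\begin{enumerate}
\item There are associative and unital compositions $R_{w'}\otimes R_w\to R_{w'w}$, actions $R_w\otimes\E(Y_0)\to\E(Y_1)$, and tensor products $R_w\otimes R_{w'}\to R_{w\times w'}$. All of them are chain maps, and $\ep$ is multiplicative.
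\item The augmentation identifies $H_0(R_w)$ with $\rc$. For $m\ge1$,
$$H_m(R_w)\cong\bigoplus_{j\ge0}H_{|w|}^{\,n_0+r(w)-m-2j}(M_1\times M_0;o),$$
and this vanishes if $m>e(w)$.
\item If $L$ is a relation, every $k\in R_{L,0}$ with $\ep(k)=1$ acts by an operator homotopic to $\de_L$. If $L$ is submersive, $\de_L$ is itself such an element.
\end{enumerate}
\end{thm}

The proof is in Section 4. Let $Q(w)$ be the homotopy class of the action of any $k\in R_{w,0}$ with $\ep(k)=1$. By the theorem, $Q$ is a functor from all of $\W$ to the homotopy category of complexes, and $Q(L)$ is the class of $\de_L$.

We now ask whether $Q$ can be made strict, allowing semidensities to be replaced by any equivalent complexes. A {\em diagram} is a functor $\Gamma$ from an essentially small category $\C$ to $\W$. If all arrows of a subcategory go to submersive relations, then $f\mapsto\de_{\Gamma f}$ is, by (\ref{sev}), a functor on that subcategory, acting on smooth semidensities.

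\begin{df}
A {\zv strict quantization} of $\Gamma$ is a functor $V$ from $\C$ to $\zc_2$-graded complexes, with $V(f)$ a chain map of parity $r(\Gamma f)$, together with an isomorphism of cohomology functors $HV\cong HQ\Gamma$. On every subcategory that goes to submersive relations, this isomorphism must come from a zigzag of natural quasi-isomorphisms between $V$ and $f\mapsto\de_{\Gamma f}$.
\end{df}

The definition is deliberately weak, so as to make the negative part of the next theorem strong. The positive part gives more than the definition asks for.

\begin{thm}\label{strict}
\begin{enumerate}
\item If $e(\Gamma f)\le0$ for every arrow $f$, then $\Gamma$ has a strict quantization $V$ with the following properties.
\begin{enumerate}
\item Let $k\in R_{\Gamma f}$ act on $V$ by $\ep(k)V(f)$. Then $V$ is joined to $\E$ by quasi-isomorphisms commuting with all these actions. This determines $V$ up to natural quasi-isomorphisms.
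\item For each object $c$, the inclusion of smooth into generalized semidensities factors into quasi-isomorphisms $\E(\Gamma c)\xrightarrow{i}V(c)\xrightarrow{p}\D(\Gamma c)$, and $p\,V(f)\,i=\de_{\Gamma f}$ whenever $\Gamma f$ is a relation.
\item If $\Gamma$ is a symmetric monoidal functor to the morphisms of even degree, with symplectomorphisms as its structure maps, then $V$ is lax symmetric monoidal.
\end{enumerate}
\item There is a diagram with no strict quantization in which all bodies are compact, all arrows but one go to embedded relations, and the remaining arrow has excess $1$. In particular, $\W$ has no strict quantization.
\end{enumerate}
\end{thm}

\begin{proof}
We prove 2.\ here and postpone 1.\ to Section 5.

Let $M=S^1\times S^2$ and $Y=\Pi T^*M$. Use the coordinate $\theta\in\rc/\zc$ on the circle, and the height $z\in[0,1]$ and longitude $\varphi\in\rc/\zc$ on the sphere. Then $\sigma=dz\wedge d\varphi$ is a smooth area form of total area $1$. The Gluck twist $(\theta,z,\varphi)\mapsto(\theta,z,\varphi+\theta)$ preserves the orientation of $M$ and fixes the circles $z=0$ and $z=1$ pointwise.

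Let $G:Y\to Y$ be the relation for which $\de_G$ is the pullback by the twist. Let $A,B:Y\to pt$ be the odd conormal bundles of the circles $z=1$ and $z=0$, oriented so that $\de_A$ and $\de_B$ integrate in the direction of $\theta$. Let $U:pt\to Y$ be the odd conormal bundle of the circle $z=1$, oriented so that $\de_U(1)$ has class $[\sigma]$. We have
$$GU=U,\qquad AG=A,\qquad BG=B.$$
This gives a diagram with three objects $c_0,c_1,c_2$, sent to $pt,Y,pt$. Its arrows, besides the identities, are $g^m$ ($m\in\zc$), $u$, $a$, $b$, $au$ and $bu$. The composite $BU$ is the empty relation. The composite $AU$ has degree $1$ and its support is a point, so its excess is $1$.

The full subcategory $\C'$ on $c_1,c_2$ goes to submersive relations. Let $V'$ be any functor from $\C'$ to complexes whose cohomology is identified with $HQ\Gamma$. On cohomology we have $g[\sigma]=[\sigma]$ and $a=b$. Choose a cocycle $s\in V'(c_1)$ of class $[\sigma]$ and an element $\beta$ with $gs-s=d\beta$, and set
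$$\mu(V')=[(a-b)\beta]\in HV'(c_2)=\rc.$$
The element $(a-b)\beta$ is closed, since $(a-b)(g-1)=0$. Adding a cocycle to $\beta$ does not change $\mu$, because $a=b$ on cohomology. If we add $d\gamma$ to $s$, we may add $(g-1)\gamma$ to $\beta$, and this is killed by $a-b$. So $\mu$ is well defined, and natural quasi-isomorphisms preserve it.

For semidensities take $s=\sigma$. Then $gs-s=dz\wedge d\theta$, so we can take $\beta=z\,d\theta$, and $\mu=1$. For a strict quantization $V$ take $s=V(u)\eta$, where $\eta\in V(c_0)$ is a cocycle representing $1$. Then $gs=s$, so $\mu=0$. This is a contradiction.
\end{proof}

This is a form of the framing anomaly familiar from Chern--Simons theory. A strict functor would provide a self-linking number of the circle $z=1$ invariant under the twist, but the twist changes the framing by one.

Part 1 applies to every diagram with transversal compositions, and also to many others. Call a relation {\em finite} if it has degree $0$ and $N\to M_1$ has finite fibres. For a string $w$ of finite relations the map $|w|\to M_k$ is proper with finite fibres, so $\dim|w|\le n_k$ by Hurewicz's theorem on closed maps \cite[Ch.~VI]{HW}. Hence {\em the whole subcategory of $\W$ generated by finite relations has a strict quantization}. It contains the pullbacks along all smooth maps and the pushforwards along oriented branched coverings, whose composites need not even be clean.

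By 1(c), an algebra in $\W$ over an operad of sets, whose operations have even degree and excess at most $0$, gives an algebra in complexes over the same operad. For instance, take an oriented odd symplectic groupoid $Y$ with compact body and structure relations of even degree. In \cite{Se1} the convolution product is made well defined by keeping only distributions supported on the units. We get instead a unital differential algebra quasi-isomorphic to all of $\D(Y)$.

\section{Operators with shrinking supports}

We fix an isomorphism $Y\cong\Pi T^*M$ for each $Y$. The resulting $\zc$-grading of semidensities depends on this choice. The parity and the increasing filtration by degree do not, since the filtration is given by the powers of the ideal of nilpotent functions. The same holds for kernels.

An operator $\alpha\mapsto\int_{M_0}\kappa\wedge\alpha$ of degree $j$ has as its kernel an $o$-valued current $\kappa$ of degree $n_0+j$ on $P=M_1\times M_0$. The supercommutator with $d$ corresponds to $\pm d\kappa$, and composition corresponds to $\pm\int_{M_1}\kappa'\wedge\kappa$. The signs depend only on degrees and dimensions.

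Let $Z\subset P$ be closed and proper over $M_1$, and put
$$\HH^j_Z=H^{n_0+j}_Z(P;o).$$
The cup product followed by integration over $M_1$, with the same signs, gives the usual composition of correspondences $\HH_{Z'}\otimes\HH_Z\to\HH_{Z'\circ Z}$. By Alexander duality, $\HH^j_Z$ is dual to the compactly supported cohomology of $Z$ in degree $n_1-j$, with twisted coefficients. (For the sheaf theory used in this section see \cite{Br}.) Therefore
\begin{equation}\label{van}
\HH^j_Z=0\qquad\text{for }j<n_1-\dim Z.
\end{equation}

Let $I=(0,1)$, with coordinate $t$. Let $\Phi_Z$ be the family of closed sets $S\subset I\times P$ whose closure $\bar S$ in $[0,1]\times P$ is proper over $M_1$ and meets $\{0\}\times P$ only inside $\{0\}\times Z$. Define $K_Z$ to be the complex of continuous operators
$$k=a_t+dt\,b_t:\ \Omega(M_0)\to\Omega(I\times M_1)$$
whose kernels have support in $\Phi_Z$. Its differential $D$ is the supercommutator with $d$.

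Extending these operators $\Omega(I)$-linearly, we can compose them and take their tensor products. The support of a composite lies in the composite, for each $t$, of the closures of the two supports. That set is closed and proper, so composition maps $K_{Z'}\otimes K_Z$ to $K_{Z'\circ Z}$.

\begin{lem}\label{K}
The inclusion of $K_Z$ into the complex of all $o$-valued currents on $I\times P$ with support in $\Phi_Z$ is a quasi-isomorphism. Pullback from $P$ gives an isomorphism $\HH^j_Z\cong H^j(K_Z)$, which respects composition.
\end{lem}

\begin{proof}
Choose complete metrics on $M_0$ and $M_1$. If $S\in\Phi_Z$, the points $(t,x)$ at distance at most $t$ from $S$ form a closed neighbourhood of $S$, which again lies in $\Phi_Z$. So $\Phi_Z$ is a paracompactifying family of supports.

Consider three complexes of sheaves on $I\times P$, all with values in $o$: smooth forms, currents that depend smoothly on the point of $I\times M_1$, and all currents. By the kernel theorem, $K_Z$ consists of the sections of the second complex with support in $\Phi_Z$. Each of the three is a resolution of $o$. For the second one, the radial homotopy on a ball in $I\times M_1$ reduces this to the Poincar\'e lemma for currents on $M_0$. All these sheaves are modules over smooth functions, hence fine. Thus all three complexes compute
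$$H_{\Phi_Z}(I\times P;o)=\varinjlim_{S\in\Phi_Z}H_S(I\times P;o).$$

Every $S\in\Phi_Z$ is contained in
$$S^+=\{(t,x):\ x\in Z,\ \text{or }(t',x)\in\bar S\text{ for some }t'\le t\},$$
and $S^+\in\Phi_Z$ because $[0,1]$ is compact. The complement of $S^+$ is open and projects onto $P\setminus Z$, with nonempty intervals as fibres. A partition of unity gives a section of this projection, and the fibres contract linearly onto it. So the projection is a homotopy equivalence. By the five lemma, pullback $H_Z(P;o)\to H_{S^+}(I\times P;o)$ is an isomorphism. Passing to the limit gives $\HH^j_Z\cong H^j(K_Z)$.

Finally, every class is represented by a smooth kernel. Smooth kernels are composed by the wedge product and fibre integration, which induce the cup product and integration on cohomology with supports. Both operations commute with pullback along the projection that forgets $t$.
\end{proof}

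The kernel of $\de_L$ is closed and supported on $|L|$, so it has a class $[L]\in\HH_{|L|}$.

\begin{lem}\label{class}
The class $[L]$ is homogeneous of degree $r(L)$, and is represented by the current $c_L$ of integration over $N$, with the sign given by the orientation of $L$. For a transversal pair, $[L_2\circ L_1]=[L_2][L_1]$.
\end{lem}

\begin{proof}
Let $s=\dim N$. In suitable Darboux coordinates on $Y_1\times\bar Y_0$, a local sheet of $L$ is given by $\xi_1=\dots=\xi_s=0$ and $x^j=0$ for $j>s$. Its contribution to $\de_L$ is $\pm\xi_1\cdots\xi_s\prod_{j>s}\de(x^j)$, see \cite[\S2.4]{Se2}. Hence
$$\de_L=c_L+\text{terms of degrees }r(L)-2,\ r(L)-4,\ \dots$$
Each term is closed, supported on $|L|$ and conormal to $N$. The lower terms have zero class by (\ref{van}).

The part of highest degree in (\ref{sev}) reads $c_{L_2\circ L_1}=c_{L_2}c_{L_1}$. The right side is obtained by multiplying the integration currents of $N_2\times M_0$ and $M_2\times N_1$ in $M_2\times M_1\times M_0$, and then pushing forward. These two immersed manifolds are transversal, so the product of their currents represents the cup product of their Thom classes. This may be checked locally, sheet by sheet, because the local cohomology sheaves of the intersection vanish in lower degrees. Pushforward of currents represents integration of classes, and the formula follows.
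\end{proof}

\section{Quantization functor}

By Lemma \ref{class}, a morphism $w=L_k\cdots L_1$ of $\W$ has a well-defined class
$$[w]=[L_k]\cdots[L_1]\in\HH^{r(w)}_{|w|},$$
and $[w'w]=[w'][w]$. Write $F_jK_Z=K_Z^j\oplus K_Z^{j-2}\oplus\cdots$. Neither $[w]$ nor $F_jK_Z$ depends on the isomorphisms $Y\cong\Pi T^*M$.

\begin{df}
For $m\ge1$ let $R_{w,m}=F_{r(w)-m}K_{|w|}$. Let
$$R_{w,0}=\{(\lambda,k)\in\rc\times F_{r(w)}K_{|w|}:\ Dk=0,\ [k]=\lambda[w]\},\qquad\ep(\lambda,k)=\lambda.$$
We regard elements of positive degree as pairs $(0,k)$. The differential of {\zv the complex $R_w$} is $(\lambda,k)\mapsto(0,Dk)$.
\end{df}

\begin{proof}[Proof of Theorem \ref{main}]
1. Composition is $(\lambda',k')(\lambda,k)=(\lambda'\lambda,k'k)$. It lands in $R_{w'w}$ because degrees add, supports compose, and $[k'k]=[k'][k]$ for closed elements by Lemma \ref{K}. The unit is $(1,\mathrm{id})$. The element $(\lambda,a_t+dt\,b_t)$ acts by $a_{1/2}$; restriction to $t=1/2$ respects both $D$ and composition.

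The map $k\mapsto k\otimes1$ is a chain map on the complexes of currents in Lemma \ref{K}, and it takes $\de_L$ to $\de_{L\times1}$. It therefore takes $[w]$ to $[w\times1]$, and $R_w$ to $R_{w\times1}$. The same holds for $1\otimes k$, and composing the two gives the tensor product.

2. By Lemma \ref{K} the class $[w]$ has a representative in $K^{r(w)}_{|w|}$, so $\ep$ is onto. If $(0,k)\in R_{w,0}$ then every homogeneous component of $k$ is exact, so $k\in DR_{w,1}$. Thus $H_0(R_w)=\rc$. For $m\ge1$ the definition gives
$$H_m(R_w)=\bigoplus_{j\ge0}H^{r(w)-m-2j}(K_{|w|}),$$
which is the stated formula. Since $n_1-\dim|w|=r(w)-e(w)$, the vanishing follows from (\ref{van}).

3. Let $(1,k)\in R_{L,0}$, with $k=a_t+dt\,b_t$. Regard $\de_L$ as a family constant in $t$. By Lemma \ref{K}, $k-\de_L$ is the differential of a current with support in $\Phi_{|L|}$. Multiply this identity by a compactly supported form $\rho(t)dt$ of integral $1$ and integrate over $I$. We get a homotopy between $\de_L$ and $\int\rho(t)a_t\,dt$. The equation $Dk=0$ says that $\int_{1/2}^tb_\tau\,d\tau$ is a homotopy between $a_{1/2}$ and $a_t$, so this average is homotopic to $a_{1/2}$. If $L$ is submersive, the constant family $\de_L$ lies in $F_{r(L)}K_{|L|}$, so $(1,\de_L)\in R_{L,0}$.
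\end{proof}

On the partial category of \cite{Se1}, the homotopies can be chosen coherently to all orders.

\begin{thm}
Consider the strings $(L_m,\dots,L_1)$ in which the product of any consecutive entries is a relation. There are elements $q(L_m,\dots,L_1)\in R_{L_m\cdots L_1,\,m-1}$, with $\ep q(L)=1$, which satisfy the equations of an $A_\infty$-functor,
$$Dq(L_m,\dots,L_1)=\sum_{i=1}^{m-1}\pm q(\dots,L_{i+1}\circ L_i,\dots)+\sum_{i=1}^{m-1}\pm q(L_m,\dots,L_{i+1})\,q(L_i,\dots,L_1),$$
with the usual signs. On strings of submersive relations, $q(L)=\de_L$ and the higher terms vanish.
\end{thm}

\begin{proof}
Choose $q(L)$ as required and use induction on $m$. The right side is a cycle, by the equations for shorter strings. It is killed by $\ep$: for $m=2$ it is $\pm(q(L_2\circ L_1)-q(L_2)q(L_1))$, and for $m>2$ it has positive degree. The product $L_m\cdots L_1$ is a relation, so by Theorem \ref{main} the right side is a boundary. If all the $L_i$ are submersive then so are their composites, the right side is zero, and we choose the primitive $0$.
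\end{proof}

For clean compositions, (\ref{sev}) is replaced by the following formula.

\begin{thm}
Suppose that the fibre product $C=L_2\times_{Y_1}L_1$ is clean. Suppose also that $C\to Y_2\times\bar Y_0$ factors through a fibre bundle $\pi:C\to L$ over a connected relation $L$, with compact connected fibre of dimension $l_0|l_1$. Let $E$ be the odd part of the vertical tangent bundle, restricted to the body of $C$, and let $\mathrm{eu}(E)$ be its Euler class.

Then $e(L_2L_1)=l_1-l_0$, and $[L_2L_1]$ is, up to sign, the Gysin image of
$$\pi_!\,\mathrm{eu}(E)\in H^{l_1-l_0}(N).$$
In particular $Q(L_2L_1)=0$ if $l_1<l_0$. If $l_1=l_0$ then $Q(L_2L_1)=\pm\chi\,Q(L)$, where $\chi$ is the Euler number of $E$ on a fibre.
\end{thm}

\begin{proof}
The bodies $N_1$ and $N_2$ meet cleanly. Their excess bundle is the even part of the cokernel of $TL_2\oplus TL_1\to TY_1$. Since $L_1$ and $L_2$ are Lagrangian, the symplectic form pairs this cokernel perfectly with
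$$\{v\in TY_1:\ (0,v)\in TL_2,\ (v,0)\in TL_1\}=\ker d\pi.$$
The form is odd, so the excess bundle is $E^*$, of rank $l_1$. The expected dimension is thus $\dim N+l_0-l_1$, which gives the value of $e(L_2L_1)$.

The orientations of the three relations identify the orientation bundle of $E$ with that of the fibres. By the clean intersection formula \cite[Proposition 3.3]{Qu}, the product of the two Thom classes in the proof of Lemma \ref{class} is the Gysin image of $\pm\mathrm{eu}(E)$ from the body of $C$. It remains to push this forward to $M_2\times M_0$ through $N$.
\end{proof}

The anomalous composite $AU$ of Section 2 is clean, with fibre of dimension $1|2$, and $H_1(R_{AU})=\rc$.

\section{Strings of Lagrangian relations II}

\begin{proof}[Proof of Theorem \ref{strict}, part 1]
Let $\A$ be the $\zc_2$-graded dg category with the objects of $\C$ and with
$$\A(c,c')=\bigoplus_{f:c\to c'}R_{\Gamma f}.$$
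Let $\rc\C$ be the linear span of $\C$, where $f$ has parity $r(\Gamma f)$. By Theorem \ref{main}, $c\mapsto\E(\Gamma c)$ is an $\A$-module. Since no arrow has positive excess, the functor $\ep:\A\to\rc\C$ is a quasi-isomorphism on all complexes of morphisms.

Let $V$ be the two-sided bar construction $B(\rc\C,\A,\E)$, that is,
$$V(c)=\bigoplus_{l\ge0}\ \bigoplus_{c_0,\dots,c_l}\rc\C(c_l,c)\otimes\Pi\A(c_{l-1},c_l)\otimes\dots\otimes\Pi\A(c_0,c_1)\otimes\E(\Gamma c_0).$$
The category $\C$ acts strictly on the first factor. There are maps of $\A$-modules
\begin{equation}\label{zig}
\E\longleftarrow B(\A,\A,\E)\longrightarrow V.
\end{equation}
The left one is the bar resolution. Filter the right one by $l$. On the associated graded it is a quasi-isomorphism by the K\"unneth formula. The filtration is exhaustive and bounded below, so the map itself is a quasi-isomorphism. In particular $HV\cong HQ\Gamma$.

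On a subcategory that goes to submersive relations, $f\mapsto(1,\de_{\Gamma f})$ is a functor to $\A$ which splits $\ep$. Restricting (\ref{zig}) along it shows that $V$ is a strict quantization.

(a) The required quasi-isomorphisms are (\ref{zig}). Suppose that $V'$ has the same property. The construction $B(\rc\C,\A,-)$ preserves quasi-isomorphisms, so it joins $V$ to $B(\rc\C,\A,V')$. The natural map $B(\rc\C,\A,V')\to V'$ is a quasi-isomorphism, by (\ref{zig}) with $V'$ in place of $\E$. This proves uniqueness.

(b) Put $i(\alpha)=\mathrm{id}\otimes\alpha$. It induces the same isomorphism on cohomology as (\ref{zig}). Let $V_0\subset V(c)$ be the subcomplex $l=0$, spanned by the elements $f\otimes\alpha$. Define a chain map $p_0:V_0\to\D(\Gamma c)$ by $p_0(f\otimes\alpha)=\de_{\Gamma f}\alpha$ if $\Gamma f$ is a relation, and by any representative of $Q(\Gamma f)$ otherwise.

Choose a chain map $p':V(c)\to\D(\Gamma c)$ inducing our isomorphism on cohomology. By part 3 of Theorem \ref{main}, $p_0-p'|_{V_0}$ is zero on cohomology. We work over a field, so it equals $[d,h]$ for some linear map $h$. Extend $h$ linearly to $V(c)$ and set $p=p'+[d,h]$. Then $p$ is a quasi-isomorphism extending $p_0$, which gives $p\,V(f)\,i=\de_{\Gamma f}$. For $f=\mathrm{id}$ this says that $pi$ is the inclusion.

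(c) The tensor products of Theorem \ref{main} make $\A$ and $\ep$ symmetric monoidal, and $\E$ lax symmetric monoidal. The bar construction thus has a product in each simplicial degree. The Eilenberg--Zilber shuffle map is associative, unital and commutative, so it turns these products into the required maps $V(c)\otimes V(c')\to V(c\otimes c')$.
\end{proof}

Finally, the anomaly is absent in K\"ahler geometry. A complex supermanifold with a holomorphic odd symplectic form $\omega$ is a real odd symplectic manifold, with the form $\omega+\bar\omega$. Let $\W_K$ be defined in the same way as $\W$, using such supermanifolds with compact K\"ahler bodies and holomorphic relations. We do not assume that they are holomorphically isomorphic to odd cotangent bundles.

\begin{thm}
The diagram $\W_K\to\W$ has a strict quantization.
\end{thm}

\begin{proof}
We adapt the formality argument of \cite{DGMS}. In holomorphic Darboux coordinates $z^j,\zeta_j$ we have $\Delta=\Delta'+\Delta''$, where $\Delta'=\partial^2/\partial z^j\partial\zeta_j$ and $\Delta''$ is its conjugate. The substitution $J:\zeta\mapsto-\zeta$, which fixes $z,\bar z,\bar\zeta$, commutes with holomorphic changes of coordinates and fixes their Berezinians. It therefore acts globally on complexified semidensities. So
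$$\Delta^c=\sqrt{-1}\,J\Delta J=\sqrt{-1}\,(\Delta''-\Delta')$$
is a globally defined real differential. It anticommutes with $\Delta$, and both have cohomology of dimension $b=\dim H(M)$.

Thus $\E(Y)$ is a module over the exterior algebra $\Lambda$ on $\Delta$ and $\Delta^c$. For the finite filtration of Section 3, the associated graded module is $\Omega(M)$ with $d$ and $d^c$. By Hodge theory it is the sum of a free module and of the $b$-dimensional space of harmonic forms. Lifting a homogeneous basis of the free part, we get a free submodule $E_0\subset\E(Y)$ whose quotient $T$ has dimension $b$.

The module $E_0$ is acyclic for each of the two differentials. Hence each has $b$-dimensional cohomology on $T$, and so vanishes on $T$. Free $\Lambda$-modules are injective, so $\E(Y)\cong E_0\oplus T$. It follows that $\ker\Delta^c=\Delta^cE_0\oplus T$, and that the maps
$$(\E(Y),\Delta)\longleftarrow(\ker\Delta^c,\Delta)\longrightarrow(\ker\Delta^c/\mathrm{im}\,\Delta^c,\,0)$$
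are quasi-isomorphisms.

If a morphism of $\W_K$ goes to a relation $L$, then it is given by a regular string, so $L$ is holomorphic. In adapted holomorphic Darboux coordinates, each sheet contributes to $\de_L$ a constant multiple of $\prod_{j\le s}\zeta_j\bar\zeta_j\prod_{j>s}\de(z^j,\bar z^j)$. This is killed by both $\Delta'$ and $\Delta''$. The two quasi-isomorphisms above are therefore natural for submersive relations, and $HQ$, with zero differential, is a strict quantization.
\end{proof}

\end{document}
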